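# An elementary proof of the light cone trace theorem of Rakesh and Yuan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakesh and Yuan proved that, in odd space dimensions, the map from the initial data of a wave that is even or odd in time to its trace on the light cone is, up to normalization, a surjective isometry. They deduced this from the Plancherel and range theorem for the Radon transform. We give a direct proof by one-variable calculus. On each spherical harmonic, the datum and the trace are obtained from one function by applying two polynomials in $r\partial_r$. The roots of these polynomials agree up to a reflection, and one integration by parts shows that reflecting a root preserves the norm.

## 1. The theorem and what is new

Let $n=2m+1\ge 3$, $r=|x|$ and $\mathcal C=C_c^\infty(\mathbb R^n\setminus\{0\})$. All functions are real-valued. For $f,g\in\mathcal C$, let $u$ and $v$ solve the wave equation $\Box u=\Box v=0$, where $\Box=\partial_t^2-\Delta$, with
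$$(u,u_t)|_{t=0}=(f,0),\qquad (v,v_t)|_{t=0}=(0,g).$$
Put
$$\mathcal Uf(x)=u(x,|x|),\qquad \mathcal Vg(x)=v(x,|x|),\qquad \mathcal Tg=r^{-m}\partial_r(r^m\mathcal Vg),$$
and let $H_\pm=L^2(\mathbb R^n,|x|^{\pm2}dx)$.

**Theorem 1** (Rakesh and Yuan [9, Theorem 1]). *For $f,g\in\mathcal C$, the traces $\mathcal Uf$ and $\mathcal Vg$ are smooth and vanish near the origin, and*
$$\int_{\mathbb R^n}\frac{|f|^2}{|x|^2}\,dx=2\int_{\mathbb R^n}\frac{|\mathcal Uf|^2}{|x|^2}\,dx,\qquad
\int_{\mathbb R^n}|x|^2|g|^2\,dx=8\int_{\mathbb R^n}|x|^{3-n}\,|\partial_r(r^m\mathcal Vg)|^2\,dx .$$
*Moreover, $\mathcal U$ extends to a continuous linear bijection of $H_-$, and $\mathcal T$ extends to a continuous linear bijection of $H_+$.*

In other words, $\sqrt2\,\mathcal U$ and $\sqrt8\,\mathcal T$ extend to unitary operators.

**The known proof.** The only proof I know of is that of [9], which builds on Yuan's thesis [12]. It expresses the traces through spherical means and uses the inversion $x\mapsto x/|x|^2$ to turn spheres through the origin into hyperplanes. It then quotes the Plancherel and $L^2$ range theorem for the Radon transform [5, Chapter I]. That theorem, which rests on Fourier analysis, supplies both the isometry and the surjectivity. The reduction is carried out separately for $\mathcal U$ and $\mathcal V$.

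**What is new.** We prove Theorem 1 in full without spherical means, the inversion map, or any integral transform. Two observations replace them.

1. On each spherical harmonic, the datum and the trace are given by two polynomials in $r\partial_r$ whose roots can be found by inspection (Step 2). The isometry and the range are both read off from these roots.
2. The identity $\mathcal U(r^2g)=2r^2\mathcal Tg$ makes the two halves of the theorem the same statement (Step 6).

Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, deduces the inversion formulas for $\mathcal U$ and $\mathcal V$ given in [9]. It also recovers the Radon transform theorem that [9] takes as input.

**Credit for the ingredients.** The formula for radial waves in Step 1 is classical; see [6]. Identity (5) is a weighted form of the fact that the identity minus Hardy's averaging operator is an $L^2$ isometry [1, 7]. The operator in Step 6 is Morawetz's conformal multiplier [8]. Spherical harmonics have long been used in related problems [2, 4]. For the Radon transform they lead to integral operators with Gegenbauer or Legendre kernels, whose $L^2$ theory has been developed using the Mellin transform; see [10, 11]. None of these results is assumed below.

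Apart from elementary analysis, Section 2 uses two textbook facts.

**(W)** The Cauchy problem for $\Box$ with smooth data has a unique smooth solution. It propagates with speed at most one and depends continuously on the data in the $C^\infty$ topology.

**(S)** There are homogeneous harmonic polynomials $Y_1,Y_2,\dots$ whose restrictions form an orthonormal basis of $L^2(S^{n-1})$. For $f\in\mathcal C$, the expansion $f=\sum_j\varphi_j(r)Y_j(x)$ converges uniformly with all derivatives. Its terms lie in $\mathcal C$ and are supported in a common annulus.

## 2. Proof of Theorem 1

By (W), $u$ and $v$ vanish near $(x,t)=(0,0)$. So the traces are smooth and vanish near the origin.

Write
$$D=r^{-1}\partial_r,\qquad E=r\partial_r .$$
In Steps 1–4, fix one of the basis polynomials $Y$, of degree $\ell$, and put $k=m+\ell\ge1$. We consider data $f=\varphi(r)Y(x)$ with $\varphi\in C_c^\infty(0,\infty)$. Since $Dr^{2j}=2j\,r^{2j-2}$,
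$$D^k\text{ annihilates every even polynomial in }r\text{ of degree less than }2k. \tag{1}$$

### Step 1. The solution

Call a smooth even function $h$ on $\mathbb R$ *admissible* if $h(0)=h'(0)=\dots=h^{(k)}(0)=0$ and, for large $r$, $h(r)$ is a polynomial of degree at most $k$. The operator $E$ preserves admissibility.

We can write $\varphi=D^kh$ with $h$ admissible. Indeed, apply the map $\varphi\mapsto\int_0^r s\varphi(s)\,ds$ to $\varphi$ a total of $k$ times, and extend evenly. The result vanishes near $0$, and for large $r$ it is an even polynomial of degree less than $2k$. Subtract, on all of $\mathbb R$, the terms of that polynomial of degree greater than $k$. This makes $h$ admissible, and by (1) it does not change $D^kh$.

The solution with data $(f,0)$ is
$$u(x,t)=\tfrac12\,Y(x)\,D^k\big[h(t+r)+h(t-r)\big]. \tag{2}$$
To check this, note that $\Delta(w(r)Y)=(L_kw)Y$, where
$$L_j=\partial_r^2+2jD=r^2D^2+(2j+1)D .$$
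Since $D(r^2w)=r^2Dw+2w$, we have $DL_j=L_{j+1}D$, and hence $L_kD^k=D^k\partial_r^2$. The bracket in (2) solves the one-dimensional wave equation, so $\Box u=0$. The bracket is even in $t$ and equals $2h(r)$ at $t=0$, so $u$ has the right data. Finally, $u$ is smooth at $x=0$: the operator $D$ preserves smooth functions $w$ that are even in $r$, and $\partial_{x_i}w=x_iDw$ for such $w$.

### Step 2. Two polynomials

**Lemma.** *For smooth $h$ and $r>0$,*
$$D^kh=r^{-2k}\,p(E)h,\qquad D^k[h(t+r)]\big|_{t=r}=2^{-k}r^{-2k}\,(q(E)h)(2r),$$
*where*
$$p(z)=z\prod_{j=1}^{k-1}(z-2j),\qquad q(z)=z\prod_{a=k+1}^{2k-1}(z-a).$$

*Proof.* By induction, $r^{2k}D^k=\sum_{j\le k}c_j\,r^j\partial_r^j$ with constants $c_j$ and $c_k=1$. Also,
$$r^j\partial_r^j=E(E-1)\cdots(E-j+1). \tag{3}$$
Since $r^jh^{(j)}(2r)=2^{-j}(2r)^jh^{(j)}(2r)$, both formulas hold with *some* monic polynomials $p,q$ of degree $k$.

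To find their roots, take $h=r^a$, so that $Eh=ah$. By (1), $p$ vanishes at $0,2,\dots,2k-2$, and $q$ vanishes at $0$. Now let $a$ be an integer with $k<a<2k$. Then $(t+r)^a+(t-r)^a$ is an even polynomial in $r$ of degree less than $2k$, so (1) gives
$$D^k(t+r)^a=-D^k(t-r)^a .$$
The right side vanishes at $t=r$ because $a>k$. Thus $q(a)=0$, and we have found all $k$ roots of each polynomial. ∎

For admissible $h$, the term $h(t-r)$ in (2) contributes nothing at $t=r$. Therefore
$$f=r^{-2k}\,(p(E)h)(r)\,Y,\qquad \mathcal Uf=2^{-k-1}r^{-2k}\,(q(E)h)(2r)\,Y. \tag{4}$$

### Step 3. The isometry

Put $\|h\|_k^2=\int_0^\infty h(r)^2\,r^{-2k-2}\,dr$. This is finite for admissible $h$. In polar coordinates, (4) gives
$$\|f\|_{H_-}^2=\|p(E)h\|_k^2,\qquad
\|\mathcal Uf\|_{H_-}^2=2^{-2k-2}\,2^{2k+1}\,\|q(E)h\|_k^2=\tfrac12\|q(E)h\|_k^2 .$$

For admissible $h$, the function $h^2r^{-2k-1}$ tends to zero at $0$ and at $\infty$. Integration by parts therefore gives $2\langle Eh,h\rangle_k=(2k+1)\|h\|_k^2$, so
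$$\|(E-a)h\|_k^2=\|Eh\|_k^2-a(2k+1-a)\,\|h\|_k^2. \tag{5}$$
The right side is unchanged when $a$ is replaced by $2k+1-a$. The factors $E-a$ of $p(E)$ commute and preserve admissibility. So we may make this replacement in any of them without changing $\|p(E)h\|_k$.

The integers $2,3,\dots,2k-1$ split into $k-1$ pairs $\{a,\,2k+1-a\}$. *The nonzero roots of $p$ are the even members of these pairs, and the nonzero roots of $q$ are the larger members.* Hence $\|p(E)h\|_k=\|q(E)h\|_k$, that is,
$$\|f\|_{H_-}^2=2\,\|\mathcal Uf\|_{H_-}^2 .$$

### Step 4. The range

Every $h\in C_c^\infty(0,\infty)$, extended evenly, is admissible and gives a datum $f=YD^kh\in\mathcal C$. Suppose that $\|\psi\|_k<\infty$ and that $\langle\psi,q(E)h\rangle_k=0$ for all such $h$.

The polynomial $q$ divides $z(z-1)\cdots(z-2k-1)$. By (3), the functions $q(E)h$ therefore include $r^{2k+2}\eta^{(2k+2)}$ for every $\eta\in C_c^\infty(0,\infty)$. Thus $\int_0^\infty\psi\,\eta^{(2k+2)}\,dr=0$ for all $\eta$, so $\psi$ is a polynomial.

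A nonzero polynomial has infinite norm: convergence at $0$ requires all its terms to have degree greater than $k$, and convergence at $\infty$ requires degree at most $k$. Hence $\psi=0$. By (4), the traces $\mathcal Uf$ are dense in the subspace $H_Y\subset H_-$ of functions of the form $w(r)Y(x)$.

### Step 5. Summing over harmonics

By (S), $H_-$ is the orthogonal sum of the spaces $H_{Y_j}$. By Steps 3 and 4, $\sqrt2\,\mathcal U$ maps a dense subspace of each $H_{Y_j}$ isometrically onto a dense subspace of the same $H_{Y_j}$. So it extends from finite sums of separated data to a unitary operator on $H_-$.

This operator agrees with $\sqrt2\,\mathcal U$ on all of $\mathcal C$. Indeed, for $f\in\mathcal C$ the partial sums $f_N$ in (S) converge to $f$ both in $H_-$ and in $C^\infty$, and then $\mathcal Uf_N\to\mathcal Uf$ pointwise by (W). This proves the theorem for $\mathcal U$.

### Step 6. From $\mathcal U$ to $\mathcal V$

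For $g\in\mathcal C$, set
$$w=(t^2+r^2)\,v_t+2t\,(E+m)v .$$
Using $\Box v=0$ and $\Delta E=(E+2)\Delta$, we find
$$\Box\big((t^2+r^2)v_t\big)=4tv_{tt}-4(E+m)v_t,\qquad
\Box\big(2t(E+m)v\big)=4(E+m)v_t-4t\Delta v .$$
So $\Box w=0$. Since $v=v_{tt}=0$ at $t=0$, the Cauchy data of $w$ are $(r^2g,0)$. On the cone $t=r$ we have $w=2r^2(v_t+v_r+mv/r)$, which says that
$$\mathcal U(r^2g)=2r^2\,\mathcal Tg. \tag{6}$$
Multiplication by $r^2$ is a unitary map $M:H_+\to H_-$ that preserves $\mathcal C$. By (6), $\sqrt8\,\mathcal T=M^{-1}(\sqrt2\,\mathcal U)M$, which extends to a unitary operator on $H_+$. This completes the proof of Theorem 1. ∎

## 3. The inversion formulas

Let $\mathcal RF(\theta,s)=\int_{y\cdot\theta=s}F\,dS$. This is only notation; no theorem about $\mathcal R$ will be used. Let $\mathcal U^*$ and $\mathcal T^*$ be the adjoints of the extended operators on $H_-$ and $H_+$. In [9], $\mathcal T^*$ is denoted $\mathcal V^*$.

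**Corollary 2** ([9, Theorems 2 and 3]). *For $f,g\in\mathcal C$ we have $f=2\,\mathcal U^*\mathcal Uf$ and $g=8\,\mathcal T^*\mathcal Tg$. The adjoints are the continuous extensions of the maps given, for $\phi\in\mathcal C$, by*
$$\mathcal U^*\phi(x)=\frac{\big(\partial_s^m\mathcal R(r^{-1}\phi)\big)(x/|x|,\,|x|/2)}{2(-2\pi)^m|x|^{m-1}},\qquad
\mathcal T^*\phi(x)=\frac{\big(\partial_s^m\mathcal R(r\phi)\big)(x/|x|,\,|x|/2)}{4(-2\pi)^m|x|^{m+1}}. \tag{7}$$
*Moreover, for $x\ne0$,*
$$f(x)=\frac1{(4\pi)^m|x|^{n-1}}\int_{S^{n-1}}\partial_s^m\Big(\frac{\mathcal Uf(\theta/(2s))}{s^m}\Big)\Big|_{s=x\cdot\theta/|x|^2}\,d\theta, \tag{8}$$
$$g(x)=\frac{-1}{(4\pi)^m|x|^{n+1}}\int_{S^{n-1}}\partial_s^{m+1}\Big(\frac{\mathcal Vg(\theta/(2s))}{s^{m-1}|s|}\Big)\Big|_{s=x\cdot\theta/|x|^2}\,d\theta. \tag{9}$$

*Proof.* The first assertion follows from unitarity. To make it explicit, we use the classical solution formula [3, Chapter VI], written as
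$$u(x,t)=\frac{t}{\pi^m}\int f(y)\,\delta^{(m)}(t^2-|x-y|^2)\,dy\qquad(t>0).$$
It gives
$$\mathcal Uf(x)=\frac{|x|}{\pi^m}\int f(y)\,\delta^{(m)}(2x\cdot y-|y|^2)\,dy. \tag{10}$$
For $x,y\neq0$, the argument of $\delta^{(m)}$ has nonzero gradient on its zero set, both in $x$ and in $y$. So we may interchange the integrations in $\langle\mathcal Uf,\phi\rangle_{H_-}$, and we obtain
$$\mathcal U^*\phi(y)=\frac{|y|^2}{\pi^m}\int\frac{\phi(x)}{|x|}\,\delta^{(m)}(2x\cdot y-|y|^2)\,dx .$$
By the homogeneity of $\delta^{(m)}$, this is the first formula in (7). The second follows from $\mathcal T^*=\frac12M^{-1}\mathcal U^*M$.

Next put $Af(\theta,s)=s^{-m}\,\mathcal Uf(\theta/(2s))$. By (10),
$$Af(\theta,s)=\frac1{2\pi^m}\int f(y)\,\delta^{(m)}(\theta\cdot y-s|y|^2)\,dy. \tag{11}$$
On its zero set, the argument of $\delta^{(m)}$ has $y$-gradient of length $1$. So $Af$ extends smoothly across $s=0$. It vanishes for large $|s|$ because $f$ vanishes near $0$.

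The map $(\theta,s)\mapsto\theta/(2s)$ covers $\mathbb R^n\setminus\{0\}$ twice. For $\phi\in\mathcal C$, the polarized isometry therefore gives
$$\frac{4^m}{2}\int\frac{f\phi}{|y|^2}\,dy
=4^m\langle\mathcal Uf,\mathcal U\phi\rangle_{H_-}
=\int_{S^{n-1}}\int_{\mathbb R}Af\,A\phi\,ds\,d\theta .$$
Insert (11) for $A\phi$ and integrate first in $s$. The right side becomes
$$\frac1{2\pi^m}\int\frac{\phi(y)}{|y|^{2m+2}}\int_{S^{n-1}}(\partial_s^mAf)\Big(\theta,\frac{\theta\cdot y}{|y|^2}\Big)\,d\theta\,dy .$$
Since $\phi$ is arbitrary, (8) follows.

Finally, with $r=1/(2|s|)$ we have $\partial_s=-2\,\mathrm{sgn}(s)\,r^2\partial_r$. So for $s\neq0$, identity (6) reads
$$A(r^2g)(\theta,s)=-\partial_s\Big(\frac{\mathcal Vg(\theta/(2s))}{s^{m-1}|s|}\Big).$$
Thus (9) is (8) applied to $f=r^2g$. ∎

**Remark.** Put $\phi=rF$ in the first formula of (7). The unitarity of $\sqrt2\,\mathcal U^*$ then says that $F\mapsto(2\pi)^{-m}\partial_s^m\mathcal RF$ extends from $\mathcal C$ to a unitary map of $L^2(\mathbb R^n)$ onto $L^2(S^{n-1}\times(0,\infty))$. Since $\mathcal RF(-\theta,-s)=\mathcal RF(\theta,s)$, this is the odd-dimensional Plancherel and range theorem on which the proof in [9] rests. Section 2 therefore replaces both the reduction in [9] and the proof of the theorem quoted there.
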